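\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title[Hilbert-Kunz density functions and reduction mod $p$]
{Hilbert-Kunz density functions and reduction mod $p$:
a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded domain of dimension $d\geq 2$ over an
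algebraically closed field of characteristic $0$, and let $I$ be a homogeneous
ideal of finite colength. Trivedi bounded, uniformly in $p$, the differences
between the truncated Hilbert-Kunz density functions $f_n$ of the mod $p$
reductions of $(R,I)$. We give a short proof of this theorem by counting
dimensions of vector spaces.

After a rescaling and a shift, the Hilbert functions of $I^{[p^n]}$ and of its
syzygy module both increase with $n$. Their sum is known, so neither can
increase by much. The argument also improves the bound $C/p^{n-d+2}$ to
$C/p^n$, with an explicit constant $C$.
\end{abstract}

\maketitle

\section{Introduction}

For an ideal $I$ in a ring of characteristic $p>0$ and for $q=p^n$, write
$I^{[q]}$ for the ideal generated by $\{h^q\mid h\in I\}$. In this paper a
\emph{pair} $(R,I)$ consists of a standard graded domain $R$ of dimension
$d\geq 2$ over a field and a homogeneous ideal $I$ of finite colength. In
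characteristic $p$ a pair has a \emph{Hilbert-Kunz multiplicity} (Monsky
\cite{Mo})
$$e_{HK}(R,I)=\lim_{n\to\infty}\frac{\ell(R/I^{[q]})}{q^d}.$$
This number is the integral of the \emph{HK density function} (Trivedi
\cite{T3})
$$f(R,I)=\lim_{n\to\infty}f_n(R,I),\quad\mbox{where}\quad
f_n(R,I)(x)=\frac{1}{q^{d-1}}\,\ell\bigl(R/I^{[q]}\bigr)_{\lfloor xq\rfloor}.$$

For a pair in characteristic $0$, one would like to define both invariants by
reducing mod $p$ and letting $p\to\infty$. The limit of the multiplicities is
known to exist, for instance, for nonsingular projective curves \cite{T2} and
for diagonal hypersurfaces \cite{GM}. It is an iterated limit, and Brenner, Li
and Miller \cite{BLM} asked whether the inner limit can be dispensed with.

\vspace{5pt}
\noindent{\bf Question}. If $\lim_{p\to\infty}e_{HK}(R_p,I_p)$ exists, does it
equal $\lim_{p\to\infty}\ell(R_p/I_p^{[p^m]})/p^{md}$ for each fixed $m\geq 1$?
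\vspace{5pt}

They settled the case of nonsingular curves. Trivedi \cite[Theorem~1.1]{T4}
settled the case of arbitrary pairs, for $m\geq d-1$, through the finer estimate
$$\|f_n(R_p,I_p)-f_{n+1}(R_p,I_p)\|<C/p^{n-d+2},$$
where $C$ does not depend on $p$. That proof takes place on $X=\Proj R_p$. It
\begin{enumerate}
\item relates $f_n$ to $f_{n+1}$ by three generic isomorphisms of sheaves,
\item bounds the sections of their cokernels, twisted by Frobenius pullbacks of
a syzygy bundle, by induction on hyperplane sections, and
\item controls the Castelnuovo-Mumford regularity and all the Hilbert
coefficients of these cokernels as $p$ varies.
\end{enumerate}

For the total lengths more is known. An affirmative answer to the Question was
announced by P\'erez, Tucker and Yao (see \cite{PY} and the introduction of
\cite{S}). Smirnov \cite[Section~4]{S} proved a uniform bound of order $1/p^n$
for families with reduced fibers, graded or not. He uses a separable Noether
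normalization, its discriminant, and uniform bounds for Hilbert-Samuel
functions. These results do not concern the individual graded pieces. For the
density function there are later existence proofs by Trivedi and Watanabe
\cite{TW}, through normalization and Demazure's theorem, and by Meng and
Mukhopadhyay \cite{MM}, through $h$-functions. Both work in a fixed
characteristic.

Here we prove Trivedi's theorem with no sheaves and no cokernels to estimate.
Let $a_n$ and $z_n$ be the rescaled Hilbert functions of $I^{[p^n]}$ and of its
syzygy module. Taking $p$-th powers shows that both are nondecreasing in $n$,
once the variable is shifted by $(d-1)/p^n$. But $a_n+z_n$ is the rescaled
Hilbert function of a free $R$-module, so it moves only by $O(1/p^n)$. Hence
$a_n$ moves only by $O(1/p^n)$. The constant sees only the Hilbert function of
$R$ and two integers attached to $I$, and these are preserved by reduction mod
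$p$. We obtain the following, where $\|\ \|$ is the supremum norm on $\R$.

\begin{thm}\label{main}
Let $(R,I)$ be a pair over an algebraically closed field $k$ of characteristic
$0$, let $(A,R_A,I_A)$ be a spread (Definition~\ref{spread}), and let $s_0$ be
the generic point of $\Spec(A)$. There are constants $C$ and $C_1$, given by
\eqref{const} in terms of invariants of the generic fiber, and a dense open set
$\Spec(A')\subseteq\Spec(A)$, with the following properties. Here $s$ is any
closed point of $\Spec(A')$ and $p=\operatorname{char}k(s)$.
\begin{enumerate}
\item For all $n\geq 0$,
$$\|f_n(R_s,I_s)-f_{n+1}(R_s,I_s)\|<\frac{C}{p^n}\quad\mbox{and}\quad
\|f_n(R_s,I_s)-f(R_s,I_s)\|\leq\frac{C}{p^n}.$$
Hence $\lim_{s\to s_0}\|f_m(R_s,I_s)-f(R_s,I_s)\|=0$ for every $m\geq 1$.
\item For all $n\geq 0$,
$$\left|\frac{\ell(R_s/I_s^{[p^n]})}{p^{nd}}-
\frac{\ell(R_s/I_s^{[p^{n+1}]})}{p^{(n+1)d}}\right|\leq\frac{C_1}{p^n}.$$
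\item For every $m\geq 1$,
$$\lim_{s\to s_0}\left[\frac{\ell(R_s/I_s^{[p^m]})}{p^{md}}
-e_{HK}(R_s,I_s)\right]=0.$$
\end{enumerate}
\end{thm}

Since $d\geq 2$, this contains \cite[Theorem~1.1]{T4}, which has $p^{n-d+2}$ in
place of $p^n$ and requires $m\geq d-1$. For (2) and (3) the sharper rate and
range are already in \cite{S}. In (1) neither can be improved further
(Example~\ref{sharp}). Over $\Z$ we get the following form of
\cite[Corollary~1.2]{T4}.

\begin{cor}\label{overZ}
Let $R$ be a finitely generated $\N$-graded $\Z$-algebra and $I$ a homogeneous
ideal. Suppose that $(R_p,I_p)=(R/pR,\,I(R/pR))$ is a pair of dimension $d$ over
$\Z/p\Z$ for almost all primes $p$. Then the inequalities in
Theorem~\ref{main} hold for $(R_p,I_p)$ for almost all $p$, with constants
independent of $p$. For each fixed $m\geq 1$, if one of the limits
$$\lim_{p\to\infty}e_{HK}(R_p,I_p),\qquad
\lim_{p\to\infty}\ell(R_p/I_p^{[p^m]})/p^{md}$$
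exists, then so does the other, and they are equal.
\end{cor}

\begin{rmk}
The ingredients of the proof are not new. Comparing a ring with its Frobenius
direct image through a free submodule goes back to \cite{Mo}.
Lemma~\ref{basis} is an explicit counterpart of the embedding of
$\sO_X(-d)^{\oplus p^{d-1}}$ into the Frobenius direct image of $\sO_X$ used in
\cite{T4}. For a polynomial ring the monomial basis even gives an exact formula
for the Hilbert function of $I^{[q]}$; see for example \cite[Section~2]{DH}.
Expressing Hilbert-Kunz lengths through syzygies is the starting point of
\cite{B}, \cite{T1} and \cite{T4}, and we bound the support of $f_n$ as in
\cite{T3}. Polstra and Tucker \cite{PT} deduce one inequality from an embedding
of a free module, and the opposite inequality from an embedding in the other
direction.

The point here is that the opposite inequality comes from applying the
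\emph{same} embedding to the syzygies. One then needs to know nothing about the
embedding except its degree, so it can be chosen afresh in each fiber.
\end{rmk}

Section~2 proves the estimate in characteristic $p$, and Section~3 deduces
Theorem~\ref{main}. Section~4 contains complements which the proof does not use.

\section{The key proposition}

In this section $(R,I)$ is a pair over a perfect field $k$ of characteristic
$p>0$. We put $r=d-1\geq 1$ and $q=p^n$.

\begin{notations}\label{not}
\begin{enumerate}
\item Write $I=(h_1,\ldots,h_\mu)$ with $h_i\in R_{d_i}$ and $d_i\geq 0$. Choose
$n_0\geq 1$ with $R_{n_0}\subseteq I$, and put $N=n_0\mu$.

\item Let $H(m)=\dim_kR_m$ for $m\in\Z$, let $e$ be the multiplicity of $R$, and
put $F(x)=e\max\{x,0\}^r/r!$. Fix $c\geq 0$ such that
\begin{equation}\label{c}
F(y-c)\leq H(\lfloor y\rfloor)\leq F(y+c)\quad\mbox{for all } y\in\R.
\end{equation}
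One may take $c=\sup_{y\geq 0}|(r!\,H(\lfloor y\rfloor)/e)^{1/r}-y|$. This
depends only on $H$, and it is finite because
$H(\lfloor y\rfloor)=ey^r/r!+O(y^{r-1})$ as $y\to\infty$.

\item Put
\begin{equation}\label{const}
\Lambda=\frac{e\,(N+c)^{d-2}}{(d-2)!},\qquad C=(\mu+1)(2c+d)\Lambda,\qquad
C_1=NC.
\end{equation}
The function $F$ is nondecreasing, and $\Lambda$ is a Lipschitz constant for it
on $(-\infty,N+c]$.

\item Define the graded module $Z_n$ by the exact sequence
$$0\longto Z_n\longto\bigoplus_{i=1}^{\mu}R(-qd_i)
\xrightarrow{\ (h_1^q,\ldots,h_\mu^q)\ } I^{[q]}\longto 0.$$
For $x\in\R$ put
$$F_n(x)=\frac{H(\lfloor xq\rfloor)}{q^r},\quad
a_n(x)=\frac{\dim_k(I^{[q]})_{\lfloor xq\rfloor}}{q^r},\quad
z_n(x)=\frac{\dim_k(Z_n)_{\lfloor xq\rfloor}}{q^r}.$$
\end{enumerate}
\end{notations}

Writing $f_n=f_n(R,I)$, we have
\begin{equation}\label{sum}
f_n=F_n-a_n\quad\mbox{and}\quad a_n(x)+z_n(x)=\sum_{i=1}^{\mu}F_n(x-d_i).
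\end{equation}
Putting $y=xq$ in \eqref{c} and dividing by $q^r$, we get
\begin{equation}\label{Fn}
F(x-c/q)\leq F_n(x)\leq F(x+c/q).
\end{equation}

\begin{lemma}\label{basis}
For each integer $t\geq r(p-1)$ there are forms $w_1,\ldots,w_{p^r}\in R_t$ with
the following property: if $b_1,\ldots,b_{p^r}\in R_m$ for some $m$, and
$\sum_jw_jb_j^p=0$, then all $b_j=0$.
\end{lemma}

\begin{proof}
Choose $0\neq\lambda_0\in R_1$. The function field $L=k(R_1/\lambda_0)$ of
$\Proj R$ is a finite extension of a rational function field $L_0$ in $r$
variables over $k$. Frobenius gives $[L^p:L_0^p]=[L:L_0]$. As $k$ is perfect, it
follows that $[L:L^p]=[L_0:L_0^p]=p^r$.

Now $L=L^p(R_1/\lambda_0)$, and adjoining an element of $L$ to a field between
$L^p$ and $L$ is an extension of degree $1$ or $p$. So there are
$\lambda_1,\ldots,\lambda_r\in R_1$ such that the monomials
$\prod_{i=1}^r(\lambda_i/\lambda_0)^{\alpha_i}$, with $0\leq\alpha_i<p$, form a
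basis of $L$ over $L^p$. Let the $w_j$ be these monomials multiplied by
$\lambda_0^t$. They lie in $R_t$, as $\sum_i\alpha_i\leq t$. Dividing
$\sum_jw_jb_j^p=0$ by $\lambda_0^{pm+t}$ gives a relation among the basis
elements with coefficients $(b_j/\lambda_0^m)^p\in L^p$. Hence all $b_j=0$.
\end{proof}

\begin{lemma}\label{mono}
The functions $a_n$ and $z_n$ are nondecreasing. For all $l\geq n\geq 0$ and
$x\in\R$,
$$a_l(x)\geq a_n(x-r/p^n)\quad\mbox{and}\quad z_l(x)\geq z_n(x-r/p^n).$$
\end{lemma}

\begin{proof}
Let $(M_n,g_n)$ stand for $(I^{[p^n]},a_n)$ throughout, or for $(Z_n,z_n)$
throughout. Multiplication by a nonzero linear form is injective on $M_n$, so
$g_n$ is nondecreasing. We claim that
\begin{equation}\label{dil}
\dim_k(M_{n+1})_{pm+t}\geq p^r\dim_k(M_n)_m
\quad\mbox{for all } m\in\Z \mbox{ and } t\geq r(p-1).
\end{equation}
An element $v\in(M_n)_m$ has one coordinate in $R$ in the first case, and $\mu$
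coordinates in the second. Let $v^{(p)}$ be obtained by raising each coordinate
to the $p$-th power. In both cases the identity
$(\sum_ib_ih_i^q)^p=\sum_ib_i^ph_i^{pq}$ shows that $v^{(p)}\in(M_{n+1})_{pm}$.
So we have an additive map
$$\Phi:(M_n)_m^{\oplus p^r}\longto(M_{n+1})_{pm+t},\qquad
(v_j)_j\longmapsto\sum_jw_jv_j^{(p)}.$$
It is injective, by Lemma~\ref{basis} applied to each coordinate. It satisfies
$\Phi(\gamma v)=\gamma^p\Phi(v)$ for $\gamma\in k$, and $k$ is perfect, so it
preserves linear independence over $k$. This proves \eqref{dil}.

Take $m=\lfloor xq\rfloor-r$ and define $t$ by $pm+t=\lfloor xpq\rfloor-r$. Then
$t\geq r(p-1)$, because $\lfloor xpq\rfloor\geq p\lfloor xq\rfloor$. Dividing
\eqref{dil} by $(pq)^r$ gives
$$g_{n+1}(x-r/p^{n+1})\geq g_n(x-r/p^n)\quad\mbox{for all } n\geq 0.$$
Therefore $g_l(x)\geq g_l(x-r/p^l)\geq g_n(x-r/p^n)$.
\end{proof}

\begin{prop}\label{key}
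Each $f_n$ vanishes outside $[0,N)$, and
$$\|f_l-f_n\|<C/p^n\quad\mbox{for all } l\geq n\geq 0.$$
\end{prop}

\begin{proof}
If $m\geq n_0\mu q$ then $R_m\subseteq I^{\mu q}\subseteq I^{[q]}$. This gives
the first assertion, and for the second we need only consider $x\leq N$.

Put $\delta=(2c+r)\Lambda/q$. Let $u\leq N$. By \eqref{Fn}, the number
$F_n(u-r/q)$ and all the numbers $F_j(u)$, for $j\geq n$, lie in the interval
$$\bigl[F(u-(c+r)/q),\ F(u+c/q)\bigr].$$
So any two of them differ by at most $\delta$. Hence, for $j\geq n$,
\eqref{sum} gives
\begin{multline*}
\bigl[a_j(x)-a_n(x-r/q)\bigr]+\bigl[z_j(x)-z_n(x-r/q)\bigr]\\
=\sum_{i=1}^{\mu}\bigl(F_j(x-d_i)-F_n(x-d_i-r/q)\bigr)\leq\mu\delta.
\end{multline*}
Both square brackets are nonnegative by Lemma~\ref{mono}. Therefore
$$0\leq a_j(x)-a_n(x-r/q)\leq\mu\delta\quad\mbox{for all } j\geq n.$$
Taking $j=l$ and $j=n$ we find $|a_l(x)-a_n(x)|\leq\mu\delta$. Since also
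$|F_l(x)-F_n(x)|\leq\delta$, we conclude that
$\|f_l-f_n\|\leq(\mu+1)\delta<C/q$.
\end{proof}

\begin{cor}\label{len}
The limits $f(R,I)$ and $e_{HK}(R,I)$ exist. For all $l\geq n\geq 0$ we have
$\|f_n-f(R,I)\|\leq C/p^n$, and
$$\left|\frac{\ell(R/I^{[p^n]})}{p^{nd}}-\frac{\ell(R/I^{[p^l]})}{p^{ld}}\right|
\leq\frac{C_1}{p^n},\qquad
\left|\frac{\ell(R/I^{[p^n]})}{p^{nd}}-e_{HK}(R,I)\right|\leq\frac{C_1}{p^n}.$$
\end{cor}

\begin{proof}
The function $f_n$ is constant on each interval $[m/q,(m+1)/q)$, so
$\ell(R/I^{[q]})/q^d=\int_0^Nf_n(x)\,dx$. Integrating the estimate of
Proposition~\ref{key} gives the first displayed inequality. Thus both the
functions and the normalized lengths form Cauchy sequences, and the other two
inequalities follow on letting $l\to\infty$.
\end{proof}

\section{Density functions and reduction mod $p$}

\begin{defn}\label{spread}
Let $(R,I)$ be a pair over an algebraically closed field $k$ of characteristic
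$0$. A \emph{spread} $(A,R_A,I_A)$ consists of a finitely generated
$\Z$-subalgebra $A\subseteq k$, a finitely generated $\N$-graded $A$-algebra
$R_A$ with $R_A\otimes_Ak=R$, and a homogeneous ideal $I_A\subseteq R_A$ with
$I_AR=I$. For $s\in\Spec(A)$ we put $R_s=R_A\otimes_A\overline{k(s)}$ and
$I_s=I_AR_s$.

The residue field of a closed point is finite. For a real function $\varphi$ of
the closed points, $\lim_{s\to s_0}\varphi(s)=0$ means that for each
$\epsilon>0$ we have $|\varphi(s)|<\epsilon$ at all closed points of some dense
open subset of $\Spec(A)$.
\end{defn}

\begin{rmk}\label{facts}
We use two standard facts about a finitely generated algebra $B$ over a
Noetherian domain $A$.
\begin{enumerate}
\item (Generic freeness, \cite[Theorem~14.4]{E}.) If $B$ is $\N$-graded, with
$A$ acting in degree $0$, then there is $0\neq b\in A$ such that every graded
piece of $B[1/b]$ is free over $A[1/b]$.
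\item (\cite[Th\'eor\`eme~9.7.7]{EGA}.) The set of $s\in\Spec(A)$ for which
$B\otimes_A\overline{k(s)}$ is a domain is constructible. So if it contains the
generic point, it contains a dense open set.
\end{enumerate}
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be the Hilbert function of $R$, let $\mu$ be the minimal number of
homogeneous generators of $I$, and let $n_0\geq 1$ be least with
$R_{n_0}\subseteq I$. Extension of the ground field does not change these data,
so they are invariants of the generic fiber. Define $C$ and $C_1$ from them as
in Notations~\ref{not}.

There is a localization $A'=A[1/b]$, with $b\neq 0$, such that for all
$s\in\Spec(A')$:
\begin{enumerate}
\item[(a)] $R_s$ is standard graded, $I_s$ is generated by $\mu$ homogeneous
elements, and $(R_s)_{n_0}\subseteq I_s$;
\item[(b)] $R_s$ has Hilbert function $H$, and hence dimension $d$;
\item[(c)] $R_s$ is a domain.
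\end{enumerate}
Indeed, the properties in (a) hold over $k$, hence over the fraction field
$Q(A)$. They are witnessed by finitely many equations, which hold over $A'$ once
denominators are cleared, and then hold in every fiber. Property (b) follows
from Remark~\ref{facts}~(1). Property (c) follows from Remark~\ref{facts}~(2),
since $R_{s_0}$ is a subring of the domain $R$.

So at every closed point $s\in\Spec(A')$, Proposition~\ref{key} and
Corollary~\ref{len} apply to $(R_s,I_s)$ with the same $C$ and $C_1$. This gives
the inequalities in (1) and (2). It also shows that, for $m\geq 1$, the
quantities whose limits are taken in (1) and (3) have absolute value at most
$C/p$ and $C_1/p$ respectively. For any positive integer $M$, we have $p>M$ at
all closed points of the dense open set $\Spec(A'[1/M!])$. Hence both limits
are $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{overZ}]
By Remark~\ref{facts}~(1), the Hilbert functions of $R_p$ and of $R_p/I_p$ are
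independent of $p$ for $p\gg 0$. A set of homogeneous generators of $I$
generates every $I_p$. So one choice of $H$, $n_0$ and $\mu$ serves for all
$p\gg 0$. As $\Z/p\Z$ is perfect, Proposition~\ref{key} and Corollary~\ref{len}
give the result.
\end{proof}

\section{Some properties and an example}

In this section $(R,I)$ is a pair over an algebraically closed field $k$ of
characteristic $p$, and we keep Notations~\ref{not}. We first show that the
constants need not depend on the whole Hilbert function. Bounds for $H$ of the
required kind are well known (see \cite{Ch} and \cite{So}); we include a quick
proof.

\begin{prop}\label{explicit}
The inequalities \eqref{c} hold with $c=\max\{d,e\}-1$. Hence the constants $C$
and $C_1$, in Section~2 and in Theorem~\ref{main}, can be taken to depend only
on $d$, $e$, $\mu$ and $n_0$.
\end{prop}

\begin{proof}
Lemma~\ref{mono} applies to the unit ideal, for which $a_n=F_n$. It gives
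$H(\lfloor y\rfloor)=F_0(y)\leq F_l(y+r)$ for all $l$. Letting $l\to\infty$ we
get $H(\lfloor y\rfloor)\leq F(y+d-1)$.

For the lower bound, let $P\subseteq R$ be a Noether normalization generated by
$d$ linear forms, so that $R$ has rank $e$ over $P$. Let $E_j$ be the span of
$R_j$ in $Q(R)$ over $Q(P)$. Then $E_j\subseteq E_{j+1}=R_1E_j$, so this chain
increases strictly until it becomes constant. It starts in dimension $1$ and its
union has dimension $e$. Thus $R_{e-1}$ contains $e$ elements which are linearly
independent over $P$. If $m=\lfloor y\rfloor\geq e-1$, this gives
$$H(m)\geq e\binom{m-e+1+r}{r}\geq F(m-e+2)\geq F(y-e+1).$$
If $\lfloor y\rfloor<e-1$ then $F(y-e+1)=0$. This proves \eqref{c}. In
Theorem~\ref{main}, $H$ is also the Hilbert function of the closed fibers over
$\Spec(A')$, so the same $c$ serves there.
\end{proof}

\begin{rmk}
The continuity of $f(R,I)$, proved in \cite{T3}, follows in the same way. By the
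proof of Proposition~\ref{key} and by \eqref{sum}, the sequences $a_n$ and $z_n$
converge on $(-\infty,N]$. Their limits $a$ and $z$ are nondecreasing, and
$a(x)+z(x)=\sum_iF(x-d_i)$. Hence $0\leq a(y)-a(x)\leq\mu\Lambda(y-x)$ for
$x\leq y\leq N$. Now $f(R,I)$ equals $F-a$ on $(-\infty,N]$ and vanishes on
$[N,\infty)$. So it is Lipschitz, with constant $\mu\Lambda$.
\end{rmk}

\begin{ex}\label{sharp}
Let $R=k[X_1,\ldots,X_d]$ and $I=(X_1,\ldots,X_d)$. Then
$$f_n(1)=\frac{1}{q^r}\left[\binom{q+r}{r}-d\right]
=\frac{1}{r!}+\frac{\gamma}{q}+O(1/q^2),$$
where $\gamma=-1$ if $d=2$, and $\gamma=\binom{d}{2}/r!$ if $d\geq 3$. So in
every dimension the order $1/p^n$ in Theorem~\ref{main}~(1) is the best
possible. Moreover $f_0(1)=0$, whereas $f(R,I)(1)=1/r!$ for every $p$. So the
condition $m\geq 1$ there cannot be dropped.
\end{ex}

\end{document}
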